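\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Cantor spectrum from a first variation]{Cantor spectrum from a first variation of the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

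\begin{document}

\begin{abstract}
We give a short proof that the spectrum of a one-frequency analytic quasiperiodic Schr\"odinger operator contains no interval on which the Lyapunov exponent is positive. The proof applies to every irrational frequency.
On an interval where the acceleration equals $K\geq1$, the convexity inequality for the Lyapunov exponent in the imaginary part of the phase is an equality.
Its first variation in the potential shows that a certain linear functional annihilates all entries of the Green's function.
By the Wronskian identity and an ergodic average, the functional also annihilates the square of the winding number of the operator. This forces $K^2=0$.
No large deviation estimates, localization, duality, or reducibility are used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\T=\R/\Z$, let $V:\T\to\R$ be real analytic, and let $\omega$ be irrational. The operators
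\begin{align*}
 [H(x)u](j)=-u(j-1)-u(j+1)+V(x+j\omega)u(j),\qquad x\in\T,
\end{align*}
on $\ell^2(\Z)$ all have the same spectrum $\Sigma_\omega$.
We write $L(y,E)$ for the Lyapunov exponent on the circle of phases $\T+iy$, and $\kappa(E)=\frac1{2\pi}\partial_y^+L(0,E)$ for the acceleration; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:cantor}
Suppose that $V$ is real analytic and $\omega$ is irrational, and put
\begin{align*}
 \mathcal O_+=\{E\in\R:L(0,E)>0\}.
\end{align*}
Then $\Sigma_\omega\cap\mathcal O_+$ is a relatively closed subset of the open set $\mathcal O_+$, with neither isolated points nor interior points. In particular, $\Sigma_\omega$ is a Cantor set whenever $\Sigma_\omega\subset\mathcal O_+$.
\end{theorem}

For Diophantine $\omega$ this is the main theorem of Han, Schlag, and Yang~\cite[Theorem~1.1]{HSY}. The all-frequency result is due to Ge, Jitomirskaya, and You~\cite{GJYsuper}. Our contribution is the proof. It goes through the following statement, which makes no positivity assumption.

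\begin{theorem}\label{thm:acc}
Suppose that $V$ is real analytic and $\omega$ is irrational. Then $\{E\in\R:\kappa(E)=0\}$ is dense in $\R$.
\end{theorem}

For the almost Mathieu operator, Cantor spectrum was obtained by Puig~\cite{Puig} at Diophantine frequencies and noncritical coupling. Avila and Jitomirskaya~\cite{AJ09} completed the solution of the Ten Martini Problem.
Goldstein and Schlag~\cite{GS11} treated general analytic potentials with positive Lyapunov exponent, for almost every frequency, by opening gaps at resonances of finite volume eigenvalues.
With several frequencies the spectrum can be an interval, as shown by Goldstein, Schlag, and Voda~\cite{GSV}.

We are aware of three earlier proofs that cover every Diophantine frequency.
The one in~\cite{HSY} refines the resonance analysis of~\cite{GS11}. It combines large deviation estimates and zero counts for Dirichlet determinants, H\"older continuity of the integrated density of states, a Sard-type bound, and finite volume localization on several scales.
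The one in~\cite{GJYsuper} extends the work~\cite{GJY} on Type~I operators. It passes to the symplectic center of the Aubry dual, develops Kotani theory there, and proves almost reducibility of the resulting unitary cocycles.
Most recently, Wang and Xu~\cite{WX} reached all Lipschitz potentials with a Riemann-integrable weak derivative, by a long induction that eliminates critical points.

The proof below has no scales and no small divisor estimates.
Apart from standard facts, it relies on two theorems of Avila~\cite{Avila}: the acceleration is an integer, and regular cocycles with positive exponent are uniformly hyperbolic. Both are also used in~\cite{HSY} and~\cite{GJYsuper}.
Our argument needs analyticity, so it does not recover~\cite{WX}, and it says nothing about the sizes or labels of the gaps.

\subsection{Outline of the proof}
\

Suppose that $\kappa\geq1$ on an interval. As in~\cite{HSY,GJYsuper}, we work near an energy where $\kappa$ takes its least value $K$.
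For a small fixed $h>0$, the cocycle is then uniformly hyperbolic on $\T+ih$, and convexity gives
\begin{align}\label{eq:intro}
 L(0,E)-L(h,E)+2\pi Kh\geq0.
\end{align}
This inequality persists when the potential is perturbed, and for $V$ itself it is an equality on an interval $I$ of energies.
Hence $V$ minimizes a weighted integral of the left side over $I$, and the first variation of that integral vanishes.

In Section~\ref{sec:variation} we write this first variation as $\ell(pG_{00})=0$. Here $G=(H-E)^{-1}$, the function $p$ is an arbitrary real analytic perturbation, and the linear functional $\ell$ compares averages over $\T$ with averages over $\T+ih$.
The difference equation then gives $\ell(pG_{0j})=0$ for all $j\geq0$.

In Section~\ref{sec:products} we pass to quadratic expressions. By the Wronskian identity, $G_{00}G_{jj}-G_{0j}^2$ is an analytic multiple of $G_{0j}$, so it is annihilated by $\ell$, even after multiplication by $V'(x)V'(x+j\omega)$.
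We now average in $j$. The term $G_{0j}^2$ disappears, and the other term produces the square of $\int V'G_{00}\,dx$.
This integral equals $0$ on $\T$ and $-2\pi iK$ on $\T+ih$. Therefore $K^2=0$, a contradiction.

The following picture is only motivation. If the poles of $G$ lay on finitely many eigenvalue graphs, then $\ell$ would vanish on simple poles, while on a product it would detect the crossings of increasing with decreasing graphs.
There are $K$ graphs of each kind, which explains the factor $K^2$. These are the crossings that~\cite{GS11,HSY} construct one at a time. We only compute their average.

Several ingredients have precedents.
Equality in~\eqref{eq:intro} is the basis of Avila's proof of stratified analyticity~\cite{Avila}.
The diagonal Green's function appears as the derivative of the Lyapunov exponent in the work of Johnson and Moser~\cite{JM}, and the derivative at uniformly hyperbolic cocycles is computed in~\cite{Avila}.
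For the acceleration as a winding number, see~\cite{WWYZ}.
Smoothing the Lyapunov exponent by a weighted integral in the energy and a contour deformation is an idea of Avila~\cite{AvilaDensity}.
The identity $\ell(pG_{00})=0$ is analogous to the reflectionless property in Kotani theory~\cite{Kotani}, with the left side of~\eqref{eq:intro} in place of the Lyapunov exponent.
Finally, the Wronskian is also the obstruction in~\cite{Puig,GJY,GJYsuper}, where it is applied to exact or approximate eigenfunctions.

\subsection{AI Declaration}
\

The proof and the text of this paper were produced by an AI system, Claude.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\omega$ is a fixed irrational number. We fix $\varrho>0$ such that $V$ and $V'$ are bounded and holomorphic on the strip
\begin{align*}
 \T_\varrho=\{\zeta\in\C/\Z:|\im\zeta|<\varrho\}.
\end{align*}
Since the potential will be varied, we allow it to be complex and absorb the energy into it. The material of this section is known. We include the proofs of the three lemmas, which are short.

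\subsection{Transfer matrices and uniform hyperbolicity}
\

For $v\in C(\T,\C)$, let $H_v(x)$ be the operator $H(x)$ with $v$ in place of $V$, and set
\begin{align*}
 A_v(x)=\begin{pmatrix}v(x)&-1\\1&0\end{pmatrix},\qquad
 M_n^v(x)=A_v(x+(n-1)\omega)\cdots A_v(x),\qquad
 M_{-n}^v(x)=M_n^v(x-n\omega)^{-1}.
\end{align*}
If $H_v(x)u=0$, then $\vec u(j)=(u(j),u(j-1))^{T}$ satisfies $\vec u(j)=M_j^v(x)\vec u(0)$. The Lyapunov exponent is
\begin{align*}
 \cL(v)=\lim_{n\to\infty}\frac1n\int_\T\log\|M_n^v(x)\|\,dx=\inf_{n\geq1}\frac1n\int_\T\log\|M_n^v(x)\|\,dx.
\end{align*}
It is nonnegative, bounded on bounded sets, and upper semicontinuous on $C(\T,\C)$.

Let $\cU$ be the set of $v$ for which the cocycle is uniformly hyperbolic. This means that there are continuous invariant fields of lines $S_v^\pm(x)\subset\C^2$ and constants $C,c>0$ with
\begin{align*}
 \|M^v_{\pm n}(x)\xi\|\leq Ce^{-cn}\|\xi\|,\qquad \xi\in S_v^\pm(x),\quad n\geq1.
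\end{align*}
We use the following standard properties, cf.~\cite{Avila,AJS}.
\begin{enumerate}
\item[(U1)] The set $\cU$ is open in $C(\T,\C)$. The lines $S_v^+(x)$ and $S_v^-(x)$ are distinct and continuous in $(x,v)$.
\item[(U2)] If $v\in\cU$ and $0\neq\xi\in S_v^\pm(x)$, then $\frac1n\log\|M_n^v(x)\xi\|\to\mp\cL(v)$ as $n\to+\infty$.
\item[(U3)] (Cone criterion.) If, for some $n\geq1$, all the M\"obius maps $M_n^v(x)$, $x\in\T$, send the open lower half-plane into a fixed compact subset of it, then $v\in\cU$.
\end{enumerate}

\subsection{The Green's function and the derivative of the Lyapunov exponent}
\

Let $v\in\cU$. Choose solutions $\phi_\pm$ of $H_v(x)\phi_\pm=0$ with $\vec\phi_\pm(0)\in S_v^\pm(x)$, and normalize their Wronskian, which does not depend on $j$, by
\begin{align}\label{eq:wronskian}
 \phi_-(j)\phi_+(j-1)-\phi_-(j-1)\phi_+(j)=1.
\end{align}
By (U1), the product $\|\vec\phi_-(j)\|\,\|\vec\phi_+(j)\|$ is bounded in $j$. Hence the symmetric kernel
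\begin{align}\label{eq:green}
 G_v(x;k,j)=G_v(x;j,k)=\phi_-(k)\phi_+(j),\qquad k\leq j,
\end{align}
decays exponentially in $|j-k|$. By~\eqref{eq:wronskian} it is the kernel of $G_v(x)=H_v(x)^{-1}$. In particular, $H_v(x)$ is invertible, and $G_v(x)$ is norm continuous on $\T\times\cU$. We also have the covariance relation $G_v(x+m\omega;k,j)=G_v(x;k+m,j+m)$.

\begin{lemma}\label{lem:dissipative}
If $v\in C(\T,\C)$ and $\im v\leq-\eta<0$, then $v\in\cU$ and $\|G_v(x)\|\leq1/\eta$.
\end{lemma}

\begin{proof}
The matrix $A_v(x)$ acts by $m\mapsto v(x)-1/m$. One step maps the lower half-plane into $\{\im m\leq-\eta\}$. Two steps map it into the compact set $\{\im m\leq-\eta,\ |m|\leq\|v\|_\infty+1/\eta\}$, so (U3) applies. The norm bound follows from $|\im\langle H_v(x)u,u\rangle|\geq\eta\|u\|^2$.
\end{proof}

\begin{lemma}\label{lem:derivative}
The function $\cL$ is continuously differentiable on $\cU$, and for $v\in\cU$,
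\begin{align}\label{eq:derivative}
 \cL(v+w)=\cL(v)+\re\int_\T w(x)G_v(x;0,0)\,dx+o(\|w\|_\infty).
\end{align}
\end{lemma}

\begin{proof}
For small $w$, the lines $S^-_{v+w}(x)$ and $S^+_v(x)$ are uniformly transversal by (U1). Let $\psi$ and $\phi$ be nonzero solutions of $H_{v+w}(x)\psi=0$ and $H_v(x)\phi=0$ with initial data in these two lines, respectively. Put
\begin{align*}
 W_j=\psi(j)\phi(j-1)-\psi(j-1)\phi(j),\qquad \gamma_w(x)=\frac{\psi(0)\phi(0)}{W_0}.
\end{align*}
The number $\gamma_w(x)$ depends only on the two lines. Hence $\gamma_w$ is continuous, and it converges uniformly to $\gamma_0=G_v(\cdot\,;0,0)$ as $w\to0$.
The two equations give $W_{j+1}=W_j+w(x+j\omega)\psi(j)\phi(j)$. By invariance of the lines, this means
\begin{align*}
 W_{j+1}/W_j=1+(w\gamma_w)(x+j\omega).
\end{align*}
By transversality, $|W_n|$ is comparable to $\|\vec\psi(n)\|\,\|\vec\phi(n)\|$. Thus (U2) and the equidistribution of $x+j\omega$ yield
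\begin{align*}
 \cL(v+w)-\cL(v)=\lim_{n\to\infty}\frac1n\log|W_n|=\int_\T\log|1+w\gamma_w|\,dx.
\end{align*}
This implies~\eqref{eq:derivative}. The derivative is continuous because $G_v$ is.
\end{proof}

\subsection{The acceleration as a winding number}
\

For $v$ holomorphic on $\T_\varrho$ and $|y|<\varrho$, we write $v^y=v(\cdot+iy)\in C(\T,\C)$. In this notation
\begin{align*}
 L(y,E)=\cL(V^y-E),\qquad \kappa(E)=\frac1{2\pi}\partial_y^+L(0,E).
\end{align*}
The function $y\mapsto\cL(v^y)$ is convex by subharmonicity. For real $E$ the function $L(\cdot,E)$ is also even, so $\kappa(E)\geq0$. The results of Avila that we need are the following.

\begin{theorem}[{\cite[Theorems~5 and~6]{Avila}}]\label{thm:avila}
Let $\omega$ be irrational and let $v:\T_\varrho\to\C$ be holomorphic.
\begin{enumerate}
\item[(a)] The right derivative $\partial_y^+\cL(v^y)$ belongs to $2\pi\Z$ for all $|y|<\varrho$.
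\item[(b)] If $y\mapsto\cL(v^y)$ is affine near $y_0$ and $\cL(v^{y_0})>0$, then $v^{y_0}\in\cU$.
\end{enumerate}
\end{theorem}

The right derivative of a convex function is right continuous. By (a), it is therefore constant on a one-sided neighborhood of $0$. Thus, for each $E\in\R$,
\begin{align}\label{eq:affine}
 L(y,E)=L(0,E)+2\pi\kappa(E)|y|\qquad\text{for all sufficiently small }|y|.
\end{align}

\begin{lemma}\label{lem:winding}
Let $v$ be holomorphic on $\T_\varrho$. If $v^y\in\cU$, then
\begin{align}\label{eq:winding}
 \int_\T v'(x+iy)\,G_{v^y}(x;0,0)\,dx=-i\,\partial_y\cL(v^y)\in2\pi i\Z.
\end{align}
Moreover, if $v=V-E$ with $\im E>0$ and $y=0$, then this integral vanishes.
\end{lemma}

\begin{proof}
Call the integral $J$. Real translations of $v$ do not change $\cL(v^y)$, so $\re J=0$ by Lemma~\ref{lem:derivative}. Imaginary translations give $\partial_y\cL(v^y)=\re(iJ)$. Together with Theorem~\ref{thm:avila}(a), this proves~\eqref{eq:winding}.

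For $v=V-E$ and $y=0$, Lemma~\ref{lem:dissipative} shows that $J$ is a continuous function of $E$ on the upper half-plane, with $|J|\leq\|V'\|_\infty/\im E$. Since it takes values in $2\pi i\Z$, it is zero.
\end{proof}

\section{The first variation on an interval of constant acceleration}\label{sec:variation}

We now assume that Theorem~\ref{thm:acc} fails, so that $\kappa\geq1$ on a nonempty open interval $I_0\subset\R$. The contradiction will be reached in Section~\ref{sec:products}.

\subsection{An extremal property of the potential}
\

Let $K\geq1$ be the least value of the integer $\kappa$ on $I_0$. After adding a constant to $V$, we may assume that $0\in I_0$ and $\kappa(0)=K$. By~\eqref{eq:affine}, we can fix $0<h<\varrho/2$ such that
\begin{align*}
 L(y,0)=L(0,0)+2\pi Ky,\qquad 0\leq y\leq2h.
\end{align*}
Then $L(h,0)>0$, and $V^h\in\cU$ by Theorem~\ref{thm:avila}(b). For $v$ holomorphic on $\T_\varrho$, define
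\begin{align*}
 \Delta(v)=\cL(v^0)-\cL(v^h)+2\pi Kh.
\end{align*}

\begin{lemma}\label{lem:extremal}
There is $r>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $v$ is holomorphic and $|v-V|\leq3r$ on $\T_\varrho$, then
\begin{align*}
 v^h\in\cU,\qquad \partial_y\cL(v^y)\big|_{y=h}=2\pi K,\qquad \Delta(v)\geq0.
\end{align*}
\item[(b)] For $-r\leq E\leq r$ one has $\lim_{\varepsilon\downarrow0}\Delta(V-E-i\varepsilon)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $r$ we have $[-r,r]\subset I_0$, and $v^h\in\cU$ by (U1).
By Cauchy's estimate for $v'$, the integral in~\eqref{eq:winding} at $y=h$ is continuous in $v$ for the supremum norm on $\T_\varrho$. It takes values in $2\pi i\Z$. Hence, for small $r$, the slope at $y=h$ is the same for $v$ as for $V$, namely $2\pi K$.
A convex function lies above its tangent at $h$, so $\Delta(v)\geq0$. This proves (a).

For $-r\leq E\leq r$, the minimality of $K$ and convexity give
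\begin{align*}
 2\pi K\leq\partial_y^+L(0,E)\leq\partial_yL(h,E)=2\pi K.
\end{align*}
Thus $L(\cdot,E)$ has slope $2\pi K$ on $[0,h]$, and $\Delta(V-E)=0$. Since $\cL$ is upper semicontinuous everywhere and continuous on $\cU$,
\begin{align*}
 \limsup_{\varepsilon\downarrow0}\Delta(V-E-i\varepsilon)\leq\Delta(V-E)=0.
\end{align*}
In view of (a), this proves (b).
\end{proof}

\subsection{Comparing the two circles}
\

Fix $r$ as in Lemma~\ref{lem:extremal}, and let
\begin{align*}
 \mathcal D_+=\{E\in\C:|E|<2r,\ \im E>0\},\qquad \Omega=\bigl(\T\cup(\T+ih)\bigr)\times\mathcal D_+.
\end{align*}
For $(\zeta,E)\in\Omega$, the operator $H(\zeta)-E$ is invertible by Lemmas~\ref{lem:dissipative} and~\ref{lem:extremal}. Its inverse $G(\zeta,E)$ has norm at most $1/\im E$ for $\zeta\in\T$. For $\zeta\in\T+ih$ it is bounded, since it is continuous on the compact set where $|E|\leq2r$. Hence the functions
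\begin{align*}
 g_j(\zeta,E)=G(\zeta,E;0,j)
\end{align*}
satisfy, with $C$ independent of $j$,
\begin{align}\label{eq:gj}
 |g_j(\zeta,E)|\leq\frac{C}{\im E},\qquad \lim_{j\to\infty}g_j(\zeta,E)=0,\qquad(\zeta,E)\in\Omega.
\end{align}

Let $\Gamma$ be the open upper semicircle $\{|E|=r,\ \im E>0\}$, oriented from $-r$ to $r$, and put $\chi(E)=(r^2-E^2)^2$. This weight is nonnegative on $[-r,r]$, and
\begin{align}\label{eq:weight}
 |\chi(E)|=4r^2(\im E)^2,\qquad E\in\Gamma.
\end{align}
For a continuous function $F$ on $\Omega$ such that $(\im E)^2F$ is bounded, define
\begin{align}\label{eq:ell}
 [F](E)=\int_\T\bigl(F(x,E)-F(x+ih,E)\bigr)\,dx,\qquad
 \ell(F)=\re\int_\Gamma\chi(E)\,[F](E)\,dE.
\end{align}
The functional $\ell$ is real linear and invariant under real translations of $\zeta$. By~\eqref{eq:weight} and dominated convergence,
\begin{align}\label{eq:dominated}
 F_n\to F\text{ pointwise on }\Omega,\quad\sup_n\sup_\Omega\,(\im E)^2|F_n|<\infty\quad\Longrightarrow\quad\ell(F_n)\to\ell(F).
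\end{align}

Let $\cP$ be the real algebra of polynomials $p(\zeta,E)=\sum_{k=0}^d a_k(\zeta)E^k$ whose coefficients $a_k$ are bounded and holomorphic on $\T_\varrho$ and real on $\T$. It contains $V-E$ and $V'$, and it is invariant under real translations of $\zeta$. By Cauchy's theorem $[p]=0$, so $\ell(p)=0$ for all $p\in\cP$.

\subsection{The Green's function is annihilated}
\

The next proposition is the first variation of the inequality $\Delta\geq0$.

\begin{proposition}\label{prop:diagonal}
For every $p\in\cP$ one has $\ell(pg_0)=0$.
\end{proposition}

\begin{proof}
For real $t$, let $v_{t,E}=V-E+tp(\cdot,E)$. Since $p$ is real for real arguments, $|\im p(x,E)|\leq C\im E$ on $\T\times\mathcal D_+$. We can therefore choose $t_0>0$ such that, for $|t|\leq t_0$ and $E\in\overline{\mathcal D_+}$,
\begin{align*}
 |v_{t,E}-V|\leq3r\quad\text{on }\T_\varrho,\qquad \im v_{t,E}\leq-\tfrac12\im E\quad\text{on }\T.
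\end{align*}
For $E\in\mathcal D_+$, Lemmas~\ref{lem:dissipative} and~\ref{lem:extremal} show that $v_{t,E}^0$ and $v_{t,E}^h$ belong to $\cU$. Let
\begin{align*}
 g^{(t)}(x+iy,E)=G_{v_{t,E}^y}(x;0,0),\qquad y\in\{0,h\},
\end{align*}
so that $g^{(0)}=g_0$. This function is continuous in $(t,\zeta,E)$ and holomorphic in $E$. As in~\eqref{eq:gj}, it is bounded by $C/\im E$ on $\Omega$, uniformly in $|t|\leq t_0$.

Fix $|t|\leq t_0$ and set
\begin{align*}
 f(E)=\int_0^t[pg^{(s)}](E)\,ds,\qquad E\in\mathcal D_+.
\end{align*}
Then $f$ is holomorphic and $|f(E)|\leq C/\im E$. By Lemma~\ref{lem:derivative} and Lemma~\ref{lem:extremal}(a),
\begin{align*}
 \re f(E)=\Delta(v_{t,E})-\Delta(V-E)\geq-\Delta(V-E).
\end{align*}
For $0<\varepsilon<r$, Cauchy's theorem now yields
\begin{align*}
 \re\int_\Gamma\chi(E)f(E+i\varepsilon)\,dE
 =\int_{-r}^r\chi(E)\re f(E+i\varepsilon)\,dE
 \geq-\int_{-r}^r\chi(E)\,\Delta(V-E-i\varepsilon)\,dE.
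\end{align*}
Let $\varepsilon\downarrow0$. The integrand on the right is bounded, and it tends to zero by Lemma~\ref{lem:extremal}(b). The integrand on the left is bounded by~\eqref{eq:weight}. Dominated convergence and Fubini's theorem give
\begin{align*}
 \int_0^t\ell(pg^{(s)})\,ds=\re\int_\Gamma\chi(E)f(E)\,dE\geq0.
\end{align*}
This holds for $t$ of either sign, and $s\mapsto\ell(pg^{(s)})$ is continuous by~\eqref{eq:dominated}. Hence $\ell(pg^{(0)})=0$.
\end{proof}

The difference equation carries this conclusion to the off-diagonal entries.

\begin{corollary}\label{cor:offdiagonal}
For every $p\in\cP$ and every $j\geq0$ one has $\ell(pg_j)=0$.
\end{corollary}

\begin{proof}
We suppress $E$ from the arguments. The functions $g_j$ satisfy
\begin{align}\label{eq:recursion}
 g_{j+1}(\zeta)+g_{j-1}(\zeta)=(V(\zeta+j\omega)-E)\,g_j(\zeta)-\delta_{0j}.
\end{align}
By induction, it suffices to treat $j=1$.

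Symmetry and covariance give $g_{-1}(\zeta)=g_1(\zeta-\omega)$. Multiply~\eqref{eq:recursion} at $j=0$ by $q\in\cP$ and apply $\ell$. The right side is annihilated by Proposition~\ref{prop:diagonal}, and translation invariance leaves
\begin{align*}
 \ell\bigl((q(\zeta)+q(\zeta+\omega))\,g_1(\zeta)\bigr)=0.
\end{align*}
The map $q\mapsto q+q(\cdot+\omega)$ multiplies the $k$-th Fourier coefficient by $1+e^{2\pi ik\omega}\neq0$. It is therefore a bijection on real trigonometric polynomials, and $\ell(pg_1)=0$ whenever the coefficients of $p$ are real trigonometric polynomials.
For general $p\in\cP$, the symmetric partial Fourier sums converge uniformly on $\Omega$, since $h<\varrho$. The claim follows from~\eqref{eq:dominated}.
\end{proof}

\section{Products of Green's functions}\label{sec:products}

The Wronskian reduces a quadratic expression in the Green's function to a linear one.

\begin{lemma}\label{lem:minor}
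For every $j\geq1$ there is $p_j\in\cP$ such that, on $\Omega$,
\begin{align}\label{eq:minor}
 g_0(\zeta,E)\,g_0(\zeta+j\omega,E)-g_j(\zeta,E)^2=p_j(\zeta,E)\,g_j(\zeta,E).
\end{align}
\end{lemma}

\begin{proof}
By covariance and~\eqref{eq:green}, the left side equals
\begin{align*}
 \phi_-(0)\phi_+(0)\phi_-(j)\phi_+(j)-\phi_-(0)^2\phi_+(j)^2=p_j\,g_j,\qquad
 p_j:=\phi_-(j)\phi_+(0)-\phi_-(0)\phi_+(j).
\end{align*}
Here $p_0=0$, while $p_1=1$ by~\eqref{eq:wronskian}, and $p_{j+1}=(V(\zeta+j\omega)-E)p_j-p_{j-1}$. Hence each $p_j$ is given on both circles by the same element of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
We continue with the assumption and the notation of Section~\ref{sec:variation}. Put
\begin{align*}
 b(\zeta,E)=V'(\zeta)g_0(\zeta,E),\qquad B(\zeta,E)=\int_\T b(\zeta+x,E)\,dx.
\end{align*}
By Lemma~\ref{lem:winding} and Lemma~\ref{lem:extremal}(a), for all $E\in\mathcal D_+$,
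\begin{align}\label{eq:B}
 B(\zeta,E)=0\quad\text{for }\zeta\in\T,\qquad B(\zeta,E)=-2\pi iK\quad\text{for }\zeta\in\T+ih.
\end{align}

Multiply~\eqref{eq:minor} by $V'(\zeta)V'(\zeta+j\omega)\in\cP$ and apply $\ell$. The right side is annihilated by Corollary~\ref{cor:offdiagonal}, so
\begin{align}\label{eq:key}
 \ell\bigl(b(\zeta,E)\,b(\zeta+j\omega,E)\bigr)=\ell\bigl(V'(\zeta)V'(\zeta+j\omega)\,g_j(\zeta,E)^2\bigr),\qquad j\geq1.
\end{align}
The coefficient $p_j$, which may grow with $j$, no longer appears. By~\eqref{eq:gj}, both arguments of $\ell$ in~\eqref{eq:key} are bounded by $C/(\im E)^2$, uniformly in $j$.
By~\eqref{eq:gj} and~\eqref{eq:dominated}, the right side tends to zero as $j\to\infty$.
On the other hand, $b(\cdot,E)$ is continuous on each circle and $\omega$ is irrational, so
\begin{align*}
 \frac1n\sum_{j=1}^nb(\zeta+j\omega,E)\longrightarrow B(\zeta,E),\qquad(\zeta,E)\in\Omega.
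\end{align*}
Averaging~\eqref{eq:key} over $1\leq j\leq n$ and using~\eqref{eq:dominated} again, we obtain $\ell(bB)=0$.

However,~\eqref{eq:B} gives $[bB](E)=0^2-(-2\pi iK)^2=4\pi^2K^2$. Consequently,
\begin{align*}
 0=\ell(bB)=4\pi^2K^2\re\int_\Gamma\chi(E)\,dE=4\pi^2K^2\int_{-r}^r(r^2-E^2)^2\,dE,
\end{align*}
which is impossible since $K\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
For analytic $V$ and irrational $\omega$, the function $E\mapsto L(0,E)$ is continuous on $\R$ by~\cite{BJ}, so $\mathcal O_+$ is open.
The set $\Sigma_\omega$ is nonempty and compact. Being the spectrum of an ergodic Schr\"odinger operator on $\ell^2(\Z)$, it has no isolated points~\cite{Pastur}.
Thus $\Sigma_\omega\cap\mathcal O_+$ is relatively closed in $\mathcal O_+$ and has no isolated points.

By Theorem~\ref{thm:acc}, every nonempty open interval in $\mathcal O_+$ contains an energy $E$ with $\kappa(E)=0$.
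By~\eqref{eq:affine}, the function $L(\cdot,E)$ is then a positive constant near $0$. Theorem~\ref{thm:avila}(b) gives $V^0-E\in\cU$, so $H(x)-E$ is invertible and $E\notin\Sigma_\omega$.
Hence $\Sigma_\omega\cap\mathcal O_+$ has no interior points. If $\Sigma_\omega\subset\mathcal O_+$, then $\Sigma_\omega$ is nonempty, compact, perfect, and nowhere dense, that is, a Cantor set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvilaDensity}
A.~Avila, \emph{Density of positive Lyapunov exponents for $\mathrm{SL}(2,\R)$-cocycles}, J. Amer. Math. Soc. \textbf{24} (2011), 999--1014.

\bibitem{Avila}
A.~Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. \textbf{215} (2015), 1--54. Part~I is arXiv:0905.3902.

\bibitem{AJ09}
A.~Avila and S.~Jitomirskaya, \emph{The Ten Martini Problem}, Ann. of Math. (2) \textbf{170} (2009), 303--342.

\bibitem{AJS}
A.~Avila, S.~Jitomirskaya, and C.~Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. \textbf{16} (2014), 1915--1935.

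\bibitem{BJ}
J.~Bourgain and S.~Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Statist. Phys. \textbf{108} (2002), 1203--1218.

\bibitem{GJY}
L.~Ge, S.~Jitomirskaya, and J.~You, \emph{The Robust Ten Martini Problem}, arXiv:2609.15812.

\bibitem{GJYsuper}
L.~Ge, S.~Jitomirskaya, and J.~You, \emph{The Supercritical Ten Martini Problem}, arXiv:2611.13068.

\bibitem{GS11}
M.~Goldstein and W.~Schlag, \emph{On resonances and the formation of gaps in the spectrum of quasi-periodic Schr\"odinger equations}, Ann. of Math. (2) \textbf{173} (2011), 337--475.

\bibitem{GSV}
M.~Goldstein, W.~Schlag, and M.~Voda, \emph{On the spectrum of multi-frequency quasiperiodic Schr\"odinger operators with large coupling}, Invent. Math. \textbf{217} (2019), 603--701.

\bibitem{HSY}
R.~Han, W.~Schlag, and F.~Yang, \emph{Cantor spectrum at a fixed Diophantine frequency}, arXiv:2611.31904.

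\bibitem{JM}
R.~Johnson and J.~Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

\bibitem{Kotani}
S.~Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, Amsterdam, 1984, 225--247.

\bibitem{Pastur}
L.~A.~Pastur, \emph{Spectral properties of disordered systems in the one-body approximation}, Comm. Math. Phys. \textbf{75} (1980), 179--196.

\bibitem{Puig}
J.~Puig, \emph{Cantor spectrum for the almost Mathieu operator}, Comm. Math. Phys. \textbf{244} (2004), 297--309.

\bibitem{WWYZ}
X.~Wang, Z.~Wang, J.~You, and Q.~Zhou, \emph{Winding number, density of states and acceleration}, arXiv:2304.02486.

\bibitem{WX}
Y.~Wang and J.~Xu, \emph{Genericity and prevalence of Cantor spectrum for all irrational frequencies and nonzero couplings}, arXiv:2612.47988.

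\end{thebibliography}

\end{document}
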